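\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=footnotesize]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\retreat}{\textsc{Retreat}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\chain}{chain}

\title{Blockchain Mining Games with Retreat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a mining strategy that eliminates selfish mining for every hash
power $p<1/2$ and leaves bitcoin's payments unchanged. A miner records
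the stale blocks he has seen, and steps back from the tip of the chain
once for each recent competing block. His choice depends only on the set
of blocks he knows, so it needs no clock, no shared randomness and no
agreement on the order of messages. When messages arrive immediately,
the strategy is an exact equilibrium after every history. When an
attacker can delay them by a small fraction $\Delta$ of the block
interval, the chain is persistent and he can be held to a $p+O(\Delta)$
share of it, whereas in bitcoin he can obtain $p/(1-p)$. We also show
that stepping back is necessary: if a rule depends only on the set of
blocks and resolves every fork by adopting one branch, then a miner with
slightly less than half of the hash power can own most of the chain.
\end{abstract}

\section{Introduction}

Bitcoin~\cite{nakamoto} keeps its transactions in a chain of blocks.
Miners compete to extend the chain by solving proof-of-work puzzles, and
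are paid for those of their blocks that end up in the longest chain. The
protocol asks them to mine at the end of that chain and to release each
block at once, a strategy known as \frontier{}. If all of them comply, a
miner with a fraction $p$ of the hash power owns a fraction $p$ of the
chain.

Compliance is not always in a miner's interest. By hiding blocks and
releasing them in time to displace those of others, a miner with $p>1/3$
earns more than his share~\cite{eyal,bahack}. If he also controls the
order in which messages arrive, such \emph{selfish mining} is profitable
for every $p$ and gives him a fraction $p/(1-p)$ of the
chain~\cite{bahack,backbone}. He is then overpaid, and he also has too
much say over which transactions are recorded. Bitcoin was designed to
withstand any minority, and a long line of work has tried to restore
fairness for all $p<1/2$.

The known remedies are of two kinds. Some change the payments, by side
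transfers~\cite{payforward} or by a new reward
scheme~\cite{bahack,fruitchains,colordag,prs}. Others keep the payments
and ask miners to distrust blocks that appear
late~\cite{heilman,publish,inertial}. Along the second route,
Mueller-Frank, Pan and Tamuz~\cite{inertial} recently obtained an exact
equilibrium for all $p<1/2$, in a game where all miners see each block
in the same period and share a public source of randomness. In a
network, however, miners need not agree on which block came first, and a
miner who has just joined cannot know.

In this work we show that neither new payments nor knowledge of timing
is needed. The difficulty is that a miner who sees two branches cannot
tell which of them was hidden. Our strategy, \retreat{}, does not try.
Faced with a short fork whose branches have $a\ge b$ blocks, it mines on
block number $a-b$ of the longer one. Whichever branch is the
attacker's, he loses $b$ blocks and so do the others, and an equal loss
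lowers the share of a minority. The technical work is to extend this to
arbitrary forks, and to limit the retreat so that old blocks become
permanent and the chosen chain remains the longest, without giving up
exactness.

\subsection{Our Results}

The strategy $\retreat(K)$ has one parameter: competing blocks that lag
by $K$ levels or more are disregarded. In the absence of forks it
coincides with \frontier{}. Let $p<1/2$ be the hash power of the
deviating miner or coalition, $q=1-p$ and $\delta=q-p$. We allow every
deviation, and the deviator controls the order of all messages.

In the \emph{immediate delivery} case we prove that $\retreat(K)$ is an
exact equilibrium, after every history, as soon as
$K\ge\delta^{-2}\ln(2/\delta^3)$ (Theorem~\ref{thm:immediate}). For
example, $K=12$ suffices for $p=1/4$ and $K=36$ for $p=1/3$. Each
miner's payoff equals his hash power.

In the \emph{delayed delivery} case the deviator may also hold up each
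message for $\Delta$ block intervals and may know who will find every
future block. For all $p<(1-\Delta)/(2-\Delta)$ we prove that the chain
grows linearly, that it is persistent, and that his share of it is at
most
\[
  \frac{p}{1-\frac{2q^2\Delta}{1+q\Delta}-e^{-\Omega(K)}}
\]
(Theorem~\ref{thm:delayed}). With $p=0.4$, ten-second delays, ten-minute
blocks and large $K$, this is below $0.405$. In bitcoin the same miner
can obtain $2/3$. To our knowledge this is the first fork-choice rule
whose chain quality tends to the ideal value $1-p$ as $\Delta\to0$,
against every minority that controls the network.

Finally we consider all rules that depend only on the set of known
blocks, including their hashes. If such a rule always adopts one branch
of a fork, a miner with $p=1/2-10^{-6}$ can own more than half of the
chain (Theorem~\ref{thm:winner}). Within a natural wider class of rules,
the position $a-b$ is forced on average as $p\to1/2$
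(Theorem~\ref{thm:forced}).

The strategy has three costs. After a fork, blocks must carry the hashes
of stale blocks, which miners must relay. The tolerated hash power is
about $1/2-\Delta/4$, compared with $1/2-\Delta/8$ for the persistence
of bitcoin~\cite{race}. Most importantly, recent blocks are easier to
revert: an attacker can undo about $pK/q$ blocks by sacrificing as many
of his own, and our guarantee of persistence starts at $2K$
confirmations.

\subsection{Related Work}

The hash power up to which \frontier{} is a best response was studied by
Sapirshtein et al.~\cite{sapirshtein}, Kiayias et al.~\cite{games} and
Sakurai et al.~\cite{sakurai}. It is about $0.33$ when ties favor the
honest miners. Our starting point is the work of Koutsoupias et
al.~\cite{payforward}, who let miners pay an amount forward to the next
block. Against block withholding they prove a threshold of $0.344$, and
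find about $0.38$ numerically, with the large miner receiving more than
his share.

The closest result is the \emph{inertial mining} of Mueller-Frank et
al.~\cite{inertial}. There a miner stays on the branch he worked on in
the previous period until another is far ahead, and ties are broken by a
public coin. They prove that this is an equilibrium when the required
lead is sufficiently large. Theorem~\ref{thm:immediate} dispenses with
the memory and the coin and gives an explicit parameter, and
Theorem~\ref{thm:delayed} dispenses with the common view. On the other
hand, their blocks carry no extra data.

Garay et al.~\cite{backbone} introduced chain quality and showed that
bitcoin's is not ideal. Attempts to improve it use
timestamps~\cite{heilman}, arrival times~\cite{publish} or unpredictable
tie-breaking~\cite{byzcoin}. Zhang and Preneel~\cite{metrics} evaluated
such proposals and found none that achieves ideal chain quality.
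FruitChains~\cite{fruitchains} and proportional splitting~\cite{prs}
obtain approximate fairness by paying for a second kind of proof of
work, while the underlying chain keeps the quality of bitcoin's.
Grunspan and P\'erez-Marco~\cite{grunspan} instead count stale blocks in
the difficulty adjustment.

We borrow several ideas. Punishing both sides of a fork, up to a bounded
length, was proposed by Bahack~\cite{bahack}, and is central to
Colordag~\cite{colordag}, which gives an approximate equilibrium for all
$p<1/2$ under delays. Both punish through a new reward scheme. Here the
punishment comes from where miners choose to mine, so it needs no
enforcement and also repairs the chain itself. References to stale
blocks appear in inclusive protocols~\cite{inclusive}. The bounded-delay
model, and the method of comparing well-spaced honest blocks with all
other blocks, come from the security analyses of
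bitcoin~\cite{backbone,pss,race}.

\section{Model and Notation}

There are finitely many miners, with positive hash powers $p_i$ that sum
to $1$. Blocks are found at the times of a Poisson process of rate $1$,
and each belongs to miner $i$ with probability $p_i$, independently. We
number them $1,2,\ldots$ in the order in which they are found.
\emph{Step $n$} lasts from the discovery of block $n$ until just before
that of block $n+1$. The genesis block has number $0$. It is known to
all, and we leave it out of all sets and counts.

\begin{definition}[Blocks and views]
A block has a \emph{parent}, a set of \emph{references} to earlier
blocks that includes the parent, and a \emph{hash}. Its miner chooses
the first two. The hash is drawn uniformly from $[0,1]$ when the block
is found. We write $\chain(b)$ for the path of parent links from the
genesis block to $b$, and $\past(b)$ for the set of blocks that can be
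reached from $b$ by one or more references. The \emph{depth} of $b$ is
one more than the largest depth of a block it references, and the
genesis block has depth $0$. A \emph{view} is a finite set of blocks
that contains the past of each of its members.
\end{definition}

References are ordinary data inside a block and play no part in the
payments. Note that $\dep(b)$ may exceed the length $|\chain(b)|$.

\begin{definition}[Rules]
A \emph{rule} is a measurable map $R$ that assigns to each view one of
its blocks or the genesis block. It may use parents, references and
hashes, but not owners, numbers or arrival times. A block $b$ is
\emph{valid} if every block in its past is valid and its parent is
$R(\past(b))$. A view is valid if all its blocks are. The \emph{ledger}
of a valid view $S$ is $\chain(R(S))$.

A miner \emph{follows} $R$ if he releases and relays all blocks at once,
and always tries to mine a block with past $S$ and parent $R(S)$, where
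$S$ is the largest valid view among the blocks he has received.
\end{definition}

\begin{definition}[Payments]
Let $C_n$ be a longest chain of released blocks at the end of step $n$,
whether valid or not, with ties broken arbitrarily. The \emph{share} of
a miner is the fraction of $C_n$ that he owns. His \emph{payoff} is the
lower limit of his share as $n\to\infty$.
\end{definition}

This is the usual payoff, as in~\cite{inertial}. It assumes a fixed
reward per block and a fixed difficulty, and we do not model transaction
fees.

Throughout, Miner 1 has hash power $p<1/2$ and uses an arbitrary
strategy. He may stand for a coalition. The other miners, called
\emph{honest}, follow the rule and have total power $q=1-p$. Miner 1
sees every block as soon as it is found and schedules all deliveries,
subject to one condition: a block that some honest miner has at time $t$
reaches all of them by time $t+\Delta$. We distinguish two cases.
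\begin{description}
\item[Immediate delivery] Here $\Delta=0$, so the honest miners hold the
same \emph{public view}. Miner 1 still decides the order of messages. In
particular he can react to an honest block by delivering his own first.
\item[Delayed delivery] Here $\Delta$ may be positive, and Miner 1 can
give different views to different honest miners.
\end{description}

\section{The Retreat Strategy}\label{sec:retreat}

\begin{definition}[\retreat]
Fix an integer $K\ge1$. The \emph{top} of a nonempty view $S$ is its
deepest block $c$, with ties broken by hash. Let $m$ be the number of
blocks of $S$ outside $\past(c)\cup\{c\}$ whose depth exceeds
$\dep(c)-K$. The rule $\retreat(K)$ starts at $c$ and follows $m$ parent
links, stopping early if it reaches the genesis block. On the empty view
it returns the genesis block.
\end{definition}

Figure~\ref{fig:retreat} shows an example. A block mined according to
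the rule has the whole view in its past, so it becomes the top, and the
stale blocks it references cause no further retreat.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,transform shape,
  every node/.style={rectangle,fill=gray!30,minimum size=6mm}]
\node (o) at (-1.5,0) {};
\node (r) at (0,0) {};
\node (x1) at (1.5,.9) {$x_1$};
\node (x2) at (3,.9) {$x_2$};
\node (x3) at (4.5,.9) {$x_3$};
\node (y1) at (1.5,-1.1) {$y_1$};
\node (y2) at (3,-1.1) {$y_2$};
\node[draw=red,thick] (z) at (6,-.5) {$z$};
\draw[->] (r)--(o); \draw[->] (x1)--(r); \draw[->] (x2)--(x1);
\draw[->] (x3)--(x2); \draw[->] (y1)--(r); \draw[->] (y2)--(y1);
\draw[->,red,thick] (z) to[out=175,in=-45] (x1);
\draw[->,dashed] (z)--(x3); \draw[->,dashed] (z)--(y2);
\end{tikzpicture}
\caption{A fork with branches of $3$ and $2$ blocks, for $K\ge3$. The
rule steps back twice from the top $x_3$. The next block $z$ has parent
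$x_1$ and also references $x_3$ and $y_2$. Each branch loses two blocks.}
\label{fig:retreat}
\end{figure}

It is convenient to describe the ledger as a stack. The \emph{spine} of
a valid view $S$ is the sequence $c_0,\ldots,c_D$ in which $c_D$ is the
top of $S$, each $c_{k-1}$ is the top of $\past(c_k)$, and $c_0$ is the
genesis block. Thus $\dep(c_k)=k$. The spine of a valid block $b$ is the
spine of $\past(b)\cup\{b\}$. Put $S_k=\past(c_k)$ for $k\le D$ and
$S_{D+1}=S$. The blocks off the spine are partitioned into the
\emph{batches}
\[
  B_k=S_{k+1}\setminus(S_k\cup\{c_k\}),\qquad k=1,\ldots,D.
\]
A block of $B_k$ has depth at most $k$. It is \emph{charged} if its
depth exceeds $k-K$, and \emph{forgiven} otherwise. By validity, the
ledger of $S$ is built from an empty stack in $D$ stages: \emph{stage
$k$ pushes $c_k$ and then pops once for each charged block of $B_k$.}
Popping an empty stack has no effect. Just after $c_k$ is pushed, the
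stack is $\chain(c_k)$.

Call the first honest block \emph{good}, and after each good block call
good the first honest block found more than $\Delta$ later. All other
blocks are \emph{bad}. For $\Delta=0$ the good blocks are the honest
ones. Each good block is in the past of all later good blocks, so their
depths are strictly increasing. The next lemma says that the margin of
good over bad blocks passes from a view to its ledger.

\begin{lemma}\label{lem:margin}
Let a valid view contain $G_S$ good and $N_S$ bad blocks, and let its
ledger contain $G_L$ good and $N_L$ bad blocks. Suppose that $U$ good
blocks are forgiven and $U'$ are charged. Then at least $U'$ bad blocks
are popped, and
\[
  G_L-N_L\ \ge\ G_S-N_S-U.
\]
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:run}
  \text{if $y\in B_k$ is good and has depth $d$, then
  $c_d,\ldots,c_k$ are all bad.}
\end{equation}
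Indeed, a good $c_s$ with $d\le s\le k$ would be later than $y$. Then
$y\in S_s\subseteq S_k$, which contradicts $y\in B_k$.

Consider a maximal run $c_u,\ldots,c_v$ of bad spine blocks. For
$u\le k\le v$, let $\gamma_k$ be the number of charged good blocks in
$B_u\cup\cdots\cup B_k$. By~\eqref{eq:run} they have distinct depths in
$[u,k]$, so $\gamma_k\le k-u+1$. We claim that at least $\gamma_k$
blocks of the run have been popped by the end of stage $k$. The
surviving blocks of the run are at the top of the stack. So either every
pop of stage $k$ removes one of them, and the claim follows by
induction, or all $k-u+1$ have been popped. By~\eqref{eq:run}, every
charged good block is counted in some run. Summing over the runs proves
the first statement.

Let $N'$ be the number of bad blocks off the spine. There are at most
$U'+N'$ pops, so at most $N'$ good blocks are popped. The spine has
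$G_S-U-U'$ good blocks and $N_S-N'$ bad ones. Therefore
$G_L\ge G_S-U-U'-N'$ and $N_L\le N_S-N'-U'$.
\end{proof}

\subsection{The ledger and the longest chain}

Payments are made on the longest chain, and an attacker might hope to
slow down the ledger and then outrun it. We show that he cannot.

Write $G(i,j]$ and $N(i,j]$ for the numbers of good and bad blocks
numbered in $(i,j]$, and let $Z(i,j]=G(i,j]-N(i,j]$. Whenever we speak
of a last good block and there is none, we mean the genesis block. Let
$g(i)$ be the depth of the last good block numbered at most $i$, so that
$g(j)\ge g(i)+G(i,j]$. We assume that
\[
  \eta=\frac{2q}{1+q\Delta}-1
\]
is positive. For $\Delta=0$ it equals $q-p$. The luck of Miner 1 around
step $m$ is measured by
\[
  \xi_m=\sup_{0\le i\le m\le j}\Bigl(\frac{\eta}{2}(j-i)-Z(i,j]\Bigr)\ge0.
\]
Thus, whenever $i\le m\le j$,
\begin{equation}\label{eq:xi}
  Z(i,j]\ge-\xi_m
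  \qquad\text{and}\qquad
  j-i\le\frac{2}{\eta}\bigl(Z(i,j]+\xi_m\bigr).
\end{equation}
These quantities depend only on the times and owners of the blocks, and
not on any strategy. Below, $C$ and $\kappa$ denote positive constants
that depend only on $p$ and $\Delta$ and may change from line to line.

\begin{lemma}\label{lem:tail}
For all $m$ and $x\ge0$ we have $\Pr[\xi_m>x]\le Ce^{-\kappa x}$. Almost
surely, $Z(0,n]/n\to\eta$ and $\max_{m\le n}\xi_m=O(\log n)$.
\end{lemma}
\begin{proof}
The gaps between the numbers of consecutive good blocks are independent.
Each is the sum of a Poisson variable of mean $\Delta$ and a geometric
variable of mean $1/q$, so it has mean $2/(1+\eta)$ and an exponential
tail. This gives $Z(0,n]/n\to\eta$. The gap from a fixed number $i$ to
the next good block is stochastically no larger. If
$Z(i,i+\ell]<\eta\ell/2$, then the first
$\lceil(1/2+\eta/4)\ell\rceil$ gaps after $i$ sum to more than $\ell$.
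The mean of this sum is at most $\frac{1+\eta/2}{1+\eta}\ell+2$, so by
Chernoff's bound the event has probability at most $Ce^{-\kappa\ell}$.
If $\xi_m>x$, it occurs for an interval around $m$ of length
$\ell>2x/3$. There are at most $\ell+1$ such intervals of each length,
and a union bound gives the tail estimate. The last statement follows
from the Borel--Cantelli lemma.
\end{proof}

A valid view is \emph{current at step $n$} if its blocks are numbered at
most $n$ and it contains all good blocks up to $n$, except possibly the
last. Every view held by an honest miner during step $n$ is current.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item[(a)] The valid blocks numbered at most $i$ have depth at most
$g(i)+\xi_i$, and at most $Q_i=2K+\xi_i+1$ of them have depth greater
than $g(i)-K$.
\item[(b)] Let $i$ be the number of the last good block common to two
spines. At every depth greater than $g(i)$ that both reach, one of them
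has a bad block numbered above $i$.
\item[(c)] Let $S$ be current at step $n$ and let $0\le k\le D$. If its
spine has a good block deeper than $k$, let $c_{v+1}$ be the first one
and let $j$ be its number. Otherwise let $v=D$ and $j=n$. We call
$(v,j)$ the \emph{closing pair} of $k$. Then $c_{k+1},\ldots,c_v$ are
bad, the blocks of $S_{v+1}$ are numbered at most $j$, and every
$i\le n$ with $g(i)\le k$ satisfies
\[
  i\le j\qquad\text{and}\qquad G(i,j]\le v-g(i)+1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $b$ be valid with number $s\le i$, and let $s'\le s$ be the
number of the last good block on its spine. Then
\[
  \dep(b)\le g(s')+N(s',s]\le g(i)-Z(s',i]-N(s,i]\le g(i)+\xi_i-N(s,i].
\]
This proves the first bound. If $\dep(b)>g(i)-K$, then
$N(s,i]<K+\xi_i$, which holds for at most $K+\xi_i+1$ bad blocks. At
most $K$ good blocks have depth in $(g(i)-K,g(i)]$.

(b) If the two blocks at that depth coincide, the block is bad by the
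choice of $i$. If they differ, they cannot both be good. Both were found
after block $i$.

(c) The first two statements are immediate. If $v<D$, then block $j$ is
good and deeper than $g(i)$, so $i<j$. The good blocks numbered in
$(i,j]$, except possibly the last, belong to $S_{v+1}$. Hence they have
distinct depths in $(g(i),v]$.
\end{proof}

\begin{lemma}\label{lem:longest}
Let $S$ be current at step $n$. Its ledger has length $L\ge Z(0,n]-2$.
Every chain of length at least $L$ among the first $n$ blocks differs
from the ledger in $O\bigl((K+\max_{m\le n}\xi_m)/\eta^2\bigr)$ blocks.
\end{lemma}
\begin{proof}
There are $D\ge G(0,n]-1$ pushes and at most $n-D$ pops, which gives the
first statement.

Let $\Gamma$ be a chain with $|\Gamma|\ge L$. Its valid blocks form a
prefix, which ends at some block $z$ (possibly the genesis block). Let
$e$ be the last good block common to the spines of $z$ and $S$, with
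number $i$ and depth $k=g(i)$. The set
$\Gamma'=\Gamma\setminus\chain(e)$ consists of blocks deeper than $k$ on
the spine of $z$ and of invalid descendants of $z$. All of these are
numbered in $(i,n]$. Let $J$ be the number of blocks of $\Gamma'$ that
lie on the spine of $S$ or are charged in $S$.

We first bound $J$. Suppose that $J>0$, and let $b$ be the deepest of
these blocks, of depth $d$. Then $J\le d-k$. Put $k'=d$ if $b$ is on the
spine of $S$, and otherwise let $B_{k'}$ be its batch. In both cases
$d\le k'<d+K$. Let $(v,j)$ be the closing pair of $k'$. The view
$S_{v+1}$ contains $b$ and $c_v$. By Lemma~\ref{lem:count}(b) and~(c),
every depth in $(k,d]\cup(k',v]$ therefore holds a bad block numbered in
$(i,j]$. So $N(i,j]\ge v-k-K+1$, while $G(i,j]\le v-k+1$. Hence
$Z(i,j]\le K$, and by~\eqref{eq:xi},
\[
  J\le N(i,j]\le j-i\le 2(K+\xi_i)/\eta.
\]

Now let $P=D-k$, and let $M$ be the number of charged blocks numbered in
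$(i,n]$. Every pop after $e$ is pushed is caused by a block deeper than
$k-K$. By Lemma~\ref{lem:count}(a),
\[
  L\ge|\chain(e)|+P-M-Q_i,
  \qquad\text{whereas}\qquad
  |\Gamma|\le|\chain(e)|+(n-i-P-M)+J.
\]
Since $|\Gamma|\ge L$, we get $2P-(n-i)\le Q_i+J$. Also
$P\ge G(i,n]-1$, by Lemma~\ref{lem:count}(c) for the closing pair of
$D$. Therefore $Z(i,n]\le Q_i+J+2$, and~\eqref{eq:xi} gives
$n-i=O((K+\xi_i)/\eta^2)$. Both $\Gamma$ and the ledger have at most
$n-i$ blocks outside $\chain(e)$, and both have length at least
$|\chain(e)|-Q_i-(n-i)$. So each differs from $\chain(e)$ in
$O(Q_i+n-i)$ blocks.
\end{proof}

By Lemmas~\ref{lem:tail} and~\ref{lem:longest}, almost surely the ledger
of every honest miner has length at least $\eta n-o(n)$ and differs from
$C_n$ in $O(\log n)$ blocks. From now on we may compute shares on the
ledger.

\section{Immediate Delivery}\label{sec:immediate}

In this section $\Delta=0$ and $\delta=q-p$. Suppose that by the end of
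step $n$ Miner 1 has found $A$ blocks and the honest miners $H$. Let
$A_L$ and $H_L$ of them be in the ledger of the public view, and put
$L=A_L+H_L$. Then $W=A-A_L$ is the number of blocks of Miner 1 outside
the ledger.

If no honest block were ever forgiven, Lemma~\ref{lem:margin} would give
$H_L-A_L\ge H-A$ in every execution, and fairness would follow at once.
Miner 1 can have honest blocks forgiven by winning a race of more than
$K$ levels. This is rare, but for an exact equilibrium we must show that
it does not repay the cost of the attempts.

\begin{theorem}\label{thm:immediate}
Let $p<1/2$ and $K\ge\delta^{-2}\ln(2/\delta^3)$. If the honest miners
follow $\retreat(K)$, then for every strategy of Miner 1 and every $n$,
\[
  \E[A_L-pL]\le-\frac{\delta}{2}\,\E[W].
\]
Moreover, starting from any history, his payoff is almost surely at most
$p$. Consequently, if no miner has hash power above $p$, then
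$\retreat(K)$ is an equilibrium after every history, and the payoff of
each miner $i$ is $p_i$.
\end{theorem}
\begin{proof}
We start from an arbitrary position with $m$ blocks, where $m=0$ is the
beginning of the game. We attribute these blocks to Miner 1 and call
them bad. This changes each $\xi_i$ by at most $2m$, so the almost sure
conclusions of Section~\ref{sec:retreat} still hold. Fix $n\ge m$, and
let $U$ be the number of honest blocks that are forgiven in the public
view at the end of step $n$. Lemma~\ref{lem:margin} gives
$A_L-H_L\le A-H+U$, so
\begin{equation}\label{eq:account}
  A_L-pL=\delta A_L+p(A_L-H_L)\le(qA-pH)-\delta W+pU.
\end{equation}
The first term on the right has expectation $qm$. It remains to compare
$U$ with $W$.

Call a depth \emph{contested} if it holds both an honest block and a
valid block of Miner 1, released or not. Let $X$ be the number of
contested depths after step $n$.

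\begin{claim}\label{clm:loss}
$W\ge X-U$.
\end{claim}
Consider the honest block at a contested depth. If it is on the spine,
Miner 1 has a block of that depth off the spine. For each one that is
charged, Lemma~\ref{lem:margin} provides a spine block of Miner 1 that
is popped. These blocks are distinct and none is in the ledger. At most
$U$ contested depths remain.

\medskip
The \emph{lead} $\lambda_t\ge0$ is the largest depth of a valid block,
minus the largest depth in the public view, at the end of step $t$. At
most one depth becomes contested in each step. If block $t$ is honest,
this happens exactly when $\lambda_{t-1}\ge1$. Let $r=1/(2p)>1$.

\begin{claim}\label{clm:race}
Suppose that depth $d$ becomes contested in step $t\le n$. Put
$\ell=\lambda_{t-1}-1$ if block $t$ is honest, and $\ell=0$ otherwise.
Given the history up to block $t$, the honest block $y$ of depth $d$ is
counted in $U$ with probability at most $(1-\delta^2)^Kr^{\ell}$.
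\end{claim}
Suppose that $y$ is forgiven, say $y\in B_k$ with $k\ge d+K$. Let
$(v,j)$ be the closing pair of $k$. By~\eqref{eq:run}, the blocks
$c_d,\ldots,c_v$ belong to Miner 1. Put $t'=j-1$ if $v<D$, and $t'=n$
otherwise. Then $S_{v+1}$ is the public view at the end of step $t'$. It
contains $y$ and $c_d$, so $t'\ge t$.

Let Miner 1 find $\alpha$ blocks in the steps $(t,t']$ and the honest
miners $\beta$. The latter have distinct depths in $(d,v]$, so
$\beta\le v-d$. At most $\ell$ of the blocks $c_{d+1},\ldots,c_v$ were
found by step $t$. Indeed, if block $t$ is honest, no valid block was
then deeper than $d+\ell$. Otherwise block $t$ is the first valid block
of Miner 1 at depth $d$, so $c_d$ is numbered at least $t$. It follows
that
\[
  \ell+\alpha\ge v-d\ge\max(K,\beta),
\]
and since $2q>1>4pq$,
\[
  (2p)^{-\alpha}(2q)^{-\beta}\ \ge\ (4pq)^{-(\ell+\alpha)}(2p)^{\ell}
  \ \ge\ (4pq)^{-K}(2p)^{\ell}.
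\]
As a function of the end point $t'$, the left side is a nonnegative
martingale that starts at $1$. By the maximal inequality, it ever
reaches the right side with probability at most $(4pq)^Kr^\ell$. The
claim follows because $4pq=1-\delta^2$.

\medskip
A large lead makes this bound weak, but it can only be built while
risking contests. Put $f(0)=0$ and $f(\lambda)=r^{\lambda-1}$ for
$\lambda\ge1$.

\begin{claim}\label{clm:lead}
$\E[U]\le\delta\,(\E[X]+f(\lambda_m))$.
\end{claim}
A block of Miner 1 raises the lead by at most one, an honest block
lowers a positive lead by one, and releasing blocks cannot raise it.
Since $pr+q/r=1-\delta^2/2$,
\[
  \E f(\lambda_t)\le(1-\delta^2/2)\,\E f(\lambda_{t-1})+\Pr[\lambda_t\ge1],
\]
where the last term covers the case $\lambda_{t-1}=0$. Let
$\Lambda=\sum_{t=m}^{n-1}\E f(\lambda_t)$ and
$T=\sum_{t=m}^{n-1}\Pr[\lambda_t\ge1]$. Summing the inequality gives
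$\Lambda\le2\delta^{-2}(T+f(\lambda_m))$.

Let $X'$ count the depths that become contested through a block of
Miner 1, so that $\E[X]=qT+\E[X']$. By~\eqref{eq:run}, the depth of
every forgiven honest block is contested. Claim~\ref{clm:race} now gives
\[
  \E[U]\le(1-\delta^2)^K\bigl(q\Lambda+\E[X']\bigr)
  \le\frac{2e^{-\delta^2K}}{\delta^2}\bigl(\E[X]+f(\lambda_m)\bigr),
\]
and the coefficient is at most $\delta$ by the choice of $K$.

\medskip
Since $1-\delta=2p$, Claims~\ref{clm:loss} and~\ref{clm:lead} imply
$2p\,\E[U]\le\delta(\E[W]+f(\lambda_m))$. Substituting
in~\eqref{eq:account},
\begin{equation}\label{eq:final}
  \E[A_L-pL]\le-\frac\delta2\,\E[W]+qm+\frac\delta2f(\lambda_m).
\end{equation}
For $m=0$ this is the first statement.

Let $V=\liminf_n(A_L-pL)/n$. It is bounded, and it does not depend on
how finitely many blocks are attributed. By~\eqref{eq:final} and Fatou's
lemma, its conditional expectation given the history up to step $m$ is
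at most $0$, for every $m$. These conditional expectations converge to
$V$ by the martingale convergence theorem, so $V\le0$ almost surely. As
$L\ge\delta n-o(n)$, we conclude that $\liminf A_L/L\le p$.

Finally, if everyone follows the rule from some point on, all hidden
blocks are released and each new block extends the one before it. Miner
$i$ then has payoff $p_i$. The lower bound on $K$ increases with $p$, so
the argument above applies to each miner, and none can obtain more.
\end{proof}

\section{Delayed Delivery}\label{sec:delayed}

With delays, honest miners create forks by accident, and Miner 1 can try
to keep them divided. Lemma~\ref{lem:margin} already allows for this,
because it treats an honest block found too soon after a good one as if
it were his. The condition $\eta>0$ is equivalent to the bound on $p$
below.

\begin{theorem}\label{thm:delayed}
Let $0\le\Delta<1$ and $p<(1-\Delta)/(2-\Delta)$. There are
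$C,\kappa>0$ such that the following hold for every $K$ when the honest
miners follow $\retreat(K)$. Miner 1 may use any strategy and may know
the times and owners of all future blocks.
\begin{enumerate}
\item \emph{(Growth)} Almost surely, the honest ledgers in step $n$ have
length at least $\eta n-o(n)$ and differ from the longest chain in
$O(\log n)$ blocks.
\item \emph{(Quality)} If $Ce^{-\kappa K}<\eta$, then almost surely the
upper limit of the share of Miner 1 is at most
\[
  \frac{p}{1-\frac{2q^2\Delta}{1+q\Delta}-Ce^{-\kappa K}}.
\]
\item \emph{(Persistence)} For all integers $n,x\ge0$, with probability
at least $1-Ce^{-\kappa x}$, every honest ledger in step $n$, without
its last $2K+x$ blocks, is a prefix of every honest ledger in every step
$n'\ge n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Growth was proved in Section~\ref{sec:retreat}. For quality we bound the
number of forgiven good blocks. Let
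$Y_i=\sup\{j-i: j\ge i,\ Z(i,j]\le1\}$. By~\eqref{eq:xi},
$Y_i\le2(\xi_i+1)/\eta$.

\begin{claim}\label{clm:forgiven}
In a view that is current at step $n$, the number $U$ of forgiven good
blocks is at most $\sum_iY_i\mathbf 1[Y_i>K]$, where $i$ ranges over $0$
and the numbers of the good blocks up to $n$.
\end{claim}
By~\eqref{eq:run}, the depth of a forgiven good block lies in $[u,v]$
for a maximal run $c_u,\ldots,c_v$ of more than $K$ bad spine blocks.
Such a run accounts for at most $v-u+1$ good blocks. Let $i$ be the
number of $c_{u-1}$ and let $(v,j)$ be the closing pair of $u-1$. Then
$N(i,j]\ge v-u+1$ and $G(i,j]\le v-u+2$. So $Y_i\ge j-i\ge v-u+1>K$.
Different runs give different $i$, which proves the claim.

\medskip
For a good block $i$, the value $Y_i$ is a fixed function of the later
gaps between good blocks, and these are independent and identically
distributed. By the ergodic theorem and Lemma~\ref{lem:tail}, almost
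surely $U\le Ce^{-\kappa K}n+o(n)$.

Let Miner 1 own $A$ of the first $n$ blocks, and $A_L$ of the $L$ blocks
of an honest ledger. His blocks are bad, so Lemma~\ref{lem:margin} gives
$L-2A_L\ge\mu$, where
\[
  \mu=Z(0,n]-1-U\ge(\eta-Ce^{-\kappa K})n-o(n).
\]
For large $n$ we have $\mu>0$, and therefore
\[
  \frac{A_L}{L}\le\frac{A_L}{2A_L+\mu}\le\frac{A}{2A+\mu}.
\]
Quality follows, since $A/n\to p$ and
$2p+\eta=1-2q^2\Delta/(1+q\Delta)$.

For persistence, put $w=2(\xi_n+1)/\eta$,
$i=\max(0,\lceil n-w\rceil)$ and $k=g(i)$.

\begin{claim}\label{clm:spine}
All views that are current at steps $n'\ge n$ have the same spine block
$c_k$.
\end{claim}
Take two views that are current at the same step $j\ge n$. Let $s$ be
the number of the last good block common to their spines, and let $D$ be
the smaller of their depths. By Lemma~\ref{lem:count}(b) and~(c),
$N(s,j]\ge D-g(s)\ge G(s,j]-1$. So either $s>n$, or $j-s\le w$
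by~\eqref{eq:xi}. In both cases $s\ge i$, and the two spines agree up to
depth $g(s)\ge k$. Now the last good block numbered at most $j$,
together with its past, is a view that is current at both steps $j$ and
$j+1$. The claim follows by induction on $j$.

\begin{claim}\label{clm:stack}
The ledger of every such view contains all but the last $2K+2\xi_i+2$
blocks of $\chain(c_k)$.
\end{claim}
Fix a stage $k'\ge k$ and let $(v,j)$ be its closing pair. Let $M$ be
the number of charged blocks in the batches from $k$ to $k'$. Together
with $c_{k+1},\ldots,c_v$ they form a set of $M+v-k$ valid blocks, each
deeper than $k-K$ and numbered at most $j$. At most $Q_i$ of these are
numbered at most $i$. Of the others, at most $N(i,j]$ are bad, and the
good ones have distinct depths in $(k,k']$. Hence
\[
  M+v-k\le Q_i+N(i,j]+k'-k.
\]
Since $v-k\ge G(i,j]-1$, we obtain
\[
  M-(k'-k)\le Q_i+1-Z(i,j]\le2K+2\xi_i+2.
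\]
The left side is the excess of pops over pushes from just after the push
of $c_k$ to the end of stage $k'$. As $k'$ was arbitrary, the claim
follows.

\medskip
By Lemma~\ref{lem:count}(a), a view that is current at step $n$ has
depth at most $k+\xi_i+w$, so its ledger has length at most
$|\chain(c_k)|+\xi_i+w$. Extending an interval to the right by one step
lowers the expression in the definition of $\xi$ by at most one, so
$\xi_i\le\xi_n+w$. The number of blocks of this ledger beyond the common
prefix of Claim~\ref{clm:stack} is therefore at most
\[
  2K+3\xi_i+w+2\le2K+3\xi_n+4w+2\le2K+6w.
\]
By Lemma~\ref{lem:tail}, $\Pr[6w>x]\le Ce^{-\kappa x}$.
\end{proof}

\begin{corollary}
Let $0<\Delta<1/2$, let every miner have hash power below
$(1-\Delta)/(2-\Delta)$, and let $K$ be large enough. However messages
are scheduled, no miner can raise his payoff by more than
$2\Delta/(1-2\Delta)$ by deviating from $\retreat(K)$.
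\end{corollary}
\begin{proof}
For large $K$, the upper limit of the share of each miner $i$ is at most
$p_i/(1-2\Delta)$ as long as the others follow the rule. When all follow
it, his payoff is thus at least $1-(1-p_i)/(1-2\Delta)$. The difference
between the two bounds is $2\Delta/(1-2\Delta)$.
\end{proof}

\section{The Need to Retreat}\label{sec:need}

It is natural to ask whether a cleverer use of hashes could achieve
fairness without discarding blocks from the winning branch. We show that
it cannot, even with $\Delta=0$.

Fix a rule $R$ and a valid view $S$. A \emph{branch}
$X_a=\{x_1,\ldots,x_a\}$ consists of $a$ blocks mined one after another
by following $R$ from $S$, with no other block in sight. Let
$Y_b=\{y_1,\ldots,y_b\}$ be a second branch, grown from $S$
independently. The rule is \emph{local} if $R(S\cup X_a)=x_a$ for
$a\ge1$, and $R(S\cup X_a\cup Y_b)$ always lies in
$X_a\cup Y_b\cup\{R(S)\}$. A local rule \emph{picks winners} if this
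block is always $x_a$ or $y_b$ when $a,b\ge1$. \retreat{} is local. The
longest chain rule, GHOST~\cite{ghost} and the rule of most intrinsic
work~\cite{poem}, with ties broken by hashes, all pick winners.

Against a local rule, Miner 1 can play in \emph{rounds} of bounded
length. In each round two branches grow from the public view, and at its
end he releases everything. The \emph{score} of a round is the number of
his blocks that it adds to the ledger, minus the number of honest blocks
that it adds. By locality, later rounds do not remove these blocks.
Abandoned branches have bounded length, so the ledger differs from the
longest chain in a bounded number of blocks. If the conditional expected
score of every round is at least some positive constant, the strong law
for bounded martingale differences gives Miner 1 a payoff above $1/2$.

\begin{theorem}\label{thm:winner}
If the honest miners follow a rule that picks winners, then a miner with
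hash power $1/2-10^{-6}\le p<1/2$ has a strategy whose payoff is almost
surely greater than $1/2$.
\end{theorem}
\begin{proof}
Fix the public view $S$ and suppose first that $p=1/2$. Consider the
following race. Start with two branches of one block each. Call the one
that $R$ picks the \emph{leader} and the other the \emph{challenger}. In
each step extend one of them, chosen by a fair coin. Let $\tau$ be the
first step after which $R$ picks the challenger, and let
$s_k=\Pr[\tau>k]$. Stop the race after $\min(\tau,k)$ steps, and define
its value as the length of the leader if the leader is picked, and minus
the length of the challenger otherwise. Let $u_k$ be the expected value.

The value equals the length of the leader, less the combined length
$\tau+2$ if $\tau\le k$. Therefore $u_0=s_0=1$ and
\begin{equation}\label{eq:u}
  u_k-u_{k-1}=\frac{s_{k-1}}2-(k+2)(s_{k-1}-s_k).
\end{equation}
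We describe three kinds of round, for $k\le30$.
\begin{enumerate}
\item Miner 1 mines his own branch in secret for two steps. If the same
side finds both blocks, he ends the round. These two cases have scores
$2$ and $-2$ and cancel. Otherwise he holds the leader or the
challenger, each with overall probability $1/4$ by symmetry. With the
leader he runs the race for $\min(\tau,k)$ steps, and with the
challenger he stops at once. The expected score is $(u_k-1)/4$.
\item He does the same, but runs the race with the challenger and stops
with the leader. The expected score is $(1-u_k)/4$.
\item He forks his own block. If the first block is honest, he ends the
round with score $-1$. Otherwise he hides his block and mines from $S$
again. If the second block is honest, he ends the round, with expected
score $0$ by symmetry. If it is his, he releases only the challenger.
The honest miners extend it while he extends the leader in secret, for
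$\min(\tau,k)$ steps. He owns the first block of the challenger, so his
score is the value of the race, plus $2$ if $\tau\le k$. The expected
score is
\[
  -\frac12+\frac{u_k+2(1-s_k)}4=\frac{u_k-2s_k}4.
\]
\end{enumerate}

Suppose that all these rounds have expected score at most
$\varepsilon/4$, where $\varepsilon=1/60$. The first two kinds give
$|u_k-1|\le\varepsilon$, and the third then gives
$s_k\ge1/2-\varepsilon$, for all $k\le30$. By~\eqref{eq:u},
\[
  1-s_{30}=\sum_{k=1}^{30}(s_{k-1}-s_k)
  \ge\Bigl(\frac14-\frac{5\varepsilon}2\Bigr)\sum_{k=1}^{30}\frac1{k+2}
  >\frac5{24}\cdot\frac52>\frac12+\varepsilon,
\]
a contradiction. So from every $S$ some round has expected score above
$1/240$.

A round lasts at most $32$ steps and its score lies in $[-32,32]$. By
coupling the owners of the blocks, lowering $p$ by at most $10^{-6}$
changes the expected score by at most $64\cdot32\cdot10^{-6}$. It
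remains above $1/500$.
\end{proof}

We have not tried to optimize the constant. We next show that the amount
of retreat is forced as well. For a local rule, define the
\emph{position} of $R(S\cup X_a\cup Y_b)$ to be $s$ if it is $x_s$, $-s$
if it is $y_s$, and $0$ if it is $R(S)$. Call the rule \emph{stationary}
if the expected position $\phi(a,b)$ does not depend on $S$. The rule
$\retreat(K)$ is stationary, with $\phi(a,b)=a-b$ for $a,b\le K$.

\begin{theorem}\label{thm:forced}
For all $a,b$ there is a constant $C_{a,b}$ with the following property.
If a stationary local rule holds a miner of hash power $1/2-\zeta$ to an
expected payoff of at most $1/2$, then
$|\phi(a,b)-(a-b)|\le C_{a,b}\,\zeta$.
\end{theorem}
\begin{proof}
This is immediate if $a=0$ or $b=0$. Otherwise let $n=a+b$. A
\emph{plan} is a round of at most $n$ steps in which Miner 1 mines his
own branch in secret and decides when to stop from the two lengths
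alone. Its expected score is the expectation of $\phi$ at the stopping
point. This is at most $0$, since he could repeat the plan forever. By
coupling, it is at most $\varepsilon=2n^2\zeta$ when the owners are
chosen by fair coins. As $\phi$ is antisymmetric, the mirror image of
the plan shows that it is then also at least $-\varepsilon$.

Let $a'\ge1$ and $a'+b'<n$. Compare the plan that stops after $a'+b'$
steps with the plan that takes one more step when the lengths are
$(a',b')$. With fair coins this point is reached with probability at
least $2^{-n}$, so
\[
  |\phi(a',b'+1)+\phi(a'+1,b')-2\phi(a',b')|\le2^{n+2}\varepsilon.
\]
The left side vanishes for the function $a'-b'$, and $\phi(a',0)=a'$.
Induction on $b'$ completes the proof.
\end{proof}

Thus, for any stationary local rule that is fair close enough to $1/2$,
releasing a hidden branch of $a$ blocks moves the expected position by
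about $a$, even if that branch is well behind. For these rules, cheap
reversals of recent blocks cannot be avoided. It remains open how many
confirmations a fair rule must require as a function of $\delta$, and
whether similar guarantees are possible when rewards consist mainly of
transaction fees.

\begin{thebibliography}{99}
\small

\bibitem{colordag} I.~Abraham, D.~Dolev, I.~Eyal and J.~Y.~Halpern.
Colordag: An incentive-compatible blockchain. arXiv:2308.11379, 2023.

\bibitem{prs} L.~Aumayr, Z.~Avarikioti, D.~Karakostas, K.~Kreder and
S.~Shastry. Optimal reward allocation via proportional splitting. In
\emph{AFT}, 2026. arXiv:2503.10185.

\bibitem{bahack} L.~Bahack. Theoretical Bitcoin attacks with less than
half of the computational power (draft). arXiv:1312.7013, 2013.

\bibitem{race} A.~Dembo, S.~Kannan, E.~N.~Tas, D.~Tse, P.~Viswanath,
X.~Wang and O.~Zeitouni. Everything is a race and Nakamoto always wins.
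In \emph{CCS}, 2020.

\bibitem{eyal} I.~Eyal and E.~G.~Sirer. Majority is not enough: Bitcoin
mining is vulnerable. In \emph{Financial Cryptography}, 2014.

\bibitem{backbone} J.~Garay, A.~Kiayias and N.~Leonardos. The Bitcoin
backbone protocol: Analysis and applications. In \emph{EUROCRYPT}, 2015.

\bibitem{grunspan} C.~Grunspan and R.~P\'erez-Marco. Block withholding
resilience. arXiv:2211.07270, 2022.

\bibitem{heilman} E.~Heilman. One weird trick to stop selfish miners:
Fresh bitcoins, a solution for the honest miner. In \emph{Financial
Cryptography Workshops}, 2014.

\bibitem{games} A.~Kiayias, E.~Koutsoupias, M.~Kyropoulou and
Y.~Tselekounis. Blockchain mining games. In \emph{EC}, 2016.

\bibitem{byzcoin} E.~Kokoris-Kogias, P.~Jovanovic, N.~Gailly, I.~Khoffi,
L.~Gasser and B.~Ford. Enhancing Bitcoin security and performance with
strong consistency via collective signing. In \emph{USENIX Security},
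2016.

\bibitem{payforward} E.~Koutsoupias, P.~Lazos, P.~Serafino and
F.~Ogunlana. Blockchain mining games with pay forward.
arXiv:1905.07397, 2019.

\bibitem{poem} K.~Kreder, S.~Shastry, A.~Tzinas, S.~Vishwanath and
D.~Zindros. A better proof-of-work fork choice rule. IACR ePrint
2024/200.

\bibitem{inclusive} Y.~Lewenberg, Y.~Sompolinsky and A.~Zohar. Inclusive
block chain protocols. In \emph{Financial Cryptography}, 2015.

\bibitem{inertial} M.~Mueller-Frank, M.~Pan and O.~Tamuz. Decentralized
equilibrium for Bitcoin mining. arXiv:2604.06092, 2026.

\bibitem{nakamoto} S.~Nakamoto. Bitcoin: A peer-to-peer electronic cash
system. 2008.

\bibitem{pss} R.~Pass, L.~Seeman and A.~Shelat. Analysis of the
blockchain protocol in asynchronous networks. In \emph{EUROCRYPT}, 2017.

\bibitem{fruitchains} R.~Pass and E.~Shi. FruitChains: A fair
blockchain. In \emph{PODC}, 2017.

\bibitem{sakurai} A.~Sakurai, T.~Nakai and K.~Shudo. Near-tight
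theoretical bounds for incentive compatibility in Bitcoin mining.
arXiv:2607.24415, 2026.

\bibitem{sapirshtein} A.~Sapirshtein, Y.~Sompolinsky and A.~Zohar.
Optimal selfish mining strategies in Bitcoin. In \emph{Financial
Cryptography}, 2016.

\bibitem{ghost} Y.~Sompolinsky and A.~Zohar. Secure high-rate
transaction processing in Bitcoin. In \emph{Financial Cryptography},
2015.

\bibitem{publish} R.~Zhang and B.~Preneel. Publish or perish: A
backward-compatible defense against selfish mining in Bitcoin. In
\emph{CT-RSA}, 2017.

\bibitem{metrics} R.~Zhang and B.~Preneel. Lay down the common metrics:
Evaluating proof-of-work consensus protocols' security. In \emph{IEEE
Symposium on Security and Privacy}, 2019.

\end{thebibliography}
\end{document}
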